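\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{nntheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{nnremark}{Remark}
\newtheorem*{nnexample}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\lie}[1]{\mathfrak{#1}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}
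\title{Existence of complex Dirac structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed manifold and $H$ a closed complex $3$-form on $M$. We prove that every Lagrangian subbundle of $(TM\oplus T^*M)\otimes\C$ is homotopic to an $H$-twisted complex Dirac structure. Thus, in contrast with foliations, complex Dirac structures have no topological obstruction to integrability. The same holds for families with at most $\dim M-2$ parameters. The structures are obtained as pullbacks of holomorphic Dirac structures on homogeneous spaces. We construct these spaces so that they carry every stable homotopy class, and so that a generic smooth map is transverse to all their leaves.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{complex almost Dirac structure} on a manifold $M$ is a Lagrangian subbundle $L$ of
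\[
\TT_\C M=(TM\oplus T^*M)\otimes \C .
\]
Given a closed complex $3$-form $H$, one calls $L$ an \emph{$H$-twisted complex Dirac structure} if its sections are closed under the $H$-twisted Dorfman bracket. Complex and symplectic structures are examples, as are CR structures, transversely holomorphic foliations, Poisson structures and generalised complex structures \cite{Gu,AR}. The number $\dim_\C(L\cap T^*_\C M)$ will be called the \emph{type} of $L$. It may vary from point to point.

For any structure defined by an integrability condition, a basic problem is to decide which homotopy classes contain integrable representatives. The model case is that of a subbundle $E\subseteq T_\C M$, which defines the almost Dirac structure $E\oplus E^\circ$. Here the answer is restricted by Bott's vanishing theorem, whose proof applies equally to real and complex subbundles.

\begin{nntheorem}[Bott \cite{Bo}]
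If $E\subseteq T_\C M$ has corank $q$ and is homotopic to an involutive subbundle, then all homogeneous polynomials of cohomological degree $>2q$ in the real Chern classes of $T_\C M/E$ vanish.
\end{nntheorem}

In dimension $n$, the integrability of a Lagrangian subbundle is a system of $\binom n3$ first order equations in $\binom n2$ unknowns. It is overdetermined for $n\geq 6$, so one might expect obstructions here too. This paper answers the following question.

\medskip
\emph{Which complex almost Dirac structures on a closed manifold are homotopic to $H$-twisted complex Dirac structures?}
\medskip

Homotopies are always taken through Lagrangian subbundles, and manifolds have no boundary.

\begin{maintheorem}
Let $M$ be a manifold of dimension $n$ and $H$ a closed complex $3$-form on $M$. Assume that $M$ is closed, or that $H$ is exact.
\begin{enumerate}
\item[(1)] Every complex almost Dirac structure on $M$ is homotopic to an $H$-twisted complex Dirac structure.
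\item[(2)] Let $P$ be a manifold with $\dim P\leq n-2$. Every smooth family of complex almost Dirac structures on $M$ parametrised by $P$ is homotopic to a smooth family of $H$-twisted complex Dirac structures.
\end{enumerate}
\end{maintheorem}

\begin{nnremark}
For $n$ even, the structure in (1) can be chosen to be generalised complex on an open dense subset (Corollary \ref{cor:generic}). We do not obtain the condition $L\cap\overline L=0$ at every point, nor the condition $L=\overline L$. So the theorem does not decide the existence problems for generalised complex structures or for real Dirac structures on closed manifolds.
\end{nnremark}

\begin{nnexample}
In general the type has to jump. On $S^6$ the bundle $\TT_\C S^6$, with its pairing, is trivial. Since $\pi_5(SO(12))=\pi_6(SO(12))=0$, we have
\[
\pi_6(SO(12)/U(6))\cong\pi_5(U(6))\cong\widetilde K(S^6)\cong\Z .
\]
Hence there is a Lagrangian subbundle whose reduced class generates $\widetilde K(S^6)$. By the Main Theorem it is homotopic to a complex Dirac structure $L$. If $C=L\cap T^*_\C S^6$ had constant rank, then
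\[
[L]=[T_\C S^6]+[C]-[C^*].
\]
Duality acts on $\widetilde K(S^6)$ by $-1$, so the reduced class of $L$ would be even, a contradiction.
\end{nnexample}

\noindent\textbf{Outline of the paper and intermediate results.}
Section \ref{sec:dirac} fixes conventions and explains how to pull back a holomorphic Dirac structure along a smooth map. The pullback is smooth provided that the map is transverse to the leaves over $\C$.

We say that a holomorphic Dirac manifold has \emph{large leaves} if it is a finite union of submanifolds, each foliated by leaves of complex codimension at most one. For such targets, Section \ref{sec:generic} shows that transversality is a matter of general position.

\begin{nntheorem}[\ref{thm:generic}]
A generic smooth map into a holomorphic Dirac manifold with large leaves is transverse.
\end{nntheorem}

In Section \ref{sec:stable} we attach to two Lagrangian subbundles $L,L'$ over a manifold $Y$ a class $\kappa(L,L')$ in an abelian group $\cK(Y)$. This class is preserved by transverse pullback. In the range of dimensions that concerns us, it vanishes only if $L$ and $L'$ are homotopic.

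The central step is the construction, in Section \ref{sec:universal}, of sufficiently many Dirac manifolds with large leaves. Call a class in $H^3(Y;\C)$ \emph{spherical} if it is a finite linear combination of classes pulled back from $S^3$.

\begin{nntheorem}[\ref{thm:universal}]
Let $Y$ be a connected manifold, $k\in\cK(Y)$, and $h\in H^3(Y;\C)$ a spherical class. There exist a holomorphic Dirac manifold $(U,\eta,\cL)$ with large leaves and a smooth map $u\colon Y\to U$ such that
\[
u^*\kappa(\cL,T^{1,0}U)=k\qquad\text{and}\qquad u^*[\eta]=h .
\]
\end{nntheorem}

For $h=0$ one can take $U=\big(SO(2N+1,\C)\times SO(2N,\C)\big)/GL(N,\C)$, with $N$ large. As representations of $SO(2N,\C)$, the Lie algebras of the two factors differ by the standard representation. The adjoint representations cancel in the stable class, and what remains is the tautological class of the Lagrangian Grassmannian of $\C^{2N}$.

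These results are combined in Section \ref{sec:proof}.

\bigskip
\noindent\textbf{Relation to the literature.}
For real plane fields, the existence problem was reduced to a lifting problem by Haefliger \cite{Ha} on open manifolds, and by Thurston \cite{Th} on closed manifolds in codimension $>1$. On open manifolds there are analogous reductions for complex structures, due to Landweber \cite{La}, and for regular Poisson structures, due to Fernandes and Frejlich \cite{FF}. These results concern structures of constant type, and the lifting problem is solved there only under additional hypotheses, such as a bound on the homological dimension. Here the type may vary and no such hypothesis is needed.

Real Dirac structures were introduced by Courant \cite{Co}. Complex ones underlie Gualtieri's work \cite{Gu}, and their invariants and local structure were studied by Aguero and Rubio \cite{AR}. We know of no earlier existence theorem covering all homotopy classes of complex almost Dirac structures on closed manifolds.

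The idea of inducing a smooth structure from a holomorphic universal space appears, for almost complex structures, in the work of Demailly and Gaussier \cite{DG}. Their universal distribution is not integrable, whereas our models are.

Our models rest on the construction of Courant algebroids from Lie algebra actions, due to \v Severa \cite{Sv} and Alekseev and Xu \cite{AX}, and generalised by Li-Bland and Meinrenken \cite{LM}. They are variants of the Gauss--Dirac structure of Alekseev, Bursztyn and Meinrenken \cite{ABM}, whose spinor calculus we also use. Lagrangian subalgebras of the kind used below, and the resulting partitions into group orbits, are studied in \cite{EL,LY}. The group $\cK(Y)$ is modelled on Karoubi's relative $K$-groups \cite{Ka}. The new ingredients are the choice of a homogeneous space carrying the tautological class, and its combination with general position.

\section{Complex Dirac structures}\label{sec:dirac}

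We recall the description of Dirac structures by subbundles and by spinors, referring to \cite{Gu,ABM} for details, and then discuss pullbacks.

\subsection{Lagrangian subbundles and spinors}

For a complex vector bundle $A$, let $\HH(A)=A\oplus A^*$, with the pairing
\[
\langle (v,\xi),(w,\zeta)\rangle=\xi(w)+\zeta(v).
\]
So $\TT_\C M=\HH(T_\C M)$. We write $\pr\colon\HH(A)\to A$ for the projection. If $L\subseteq\HH(A)$ is Lagrangian, then $L\cap A^*$ is the annihilator of $\pr(L)$.

A closed form $H\in\Omega^3(M;\C)$ defines the bracket
\[
[(X,\alpha),(Y,\beta)]_H=\big([X,Y],\ \mathrm L_X\beta-\iota_Yd\alpha+\iota_Y\iota_XH\big)
\]
on sections of $\TT_\C M$. These sections act on complex forms by $(X,\alpha)\cdot\phi=\iota_X\phi+\alpha\wedge\phi$. Locally, every Lagrangian subbundle $L$ is the annihilator of a nowhere vanishing form $\phi$, unique up to scale, called a \emph{pure spinor} for $L$. The subbundle $L$ is an $H$-twisted Dirac structure if and only if, locally,
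\begin{equation}\label{eq:integrable}
d\phi-H\wedge\phi=a\cdot\phi\qquad\text{for some section $a$ of }\TT_\C M .
\end{equation}

The \emph{gauge transform} of $L$ by a complex $2$-form $\omega$ is the Lagrangian subbundle with spinor $e^\omega\wedge\phi$. It is homotopic to $L$, through the gauge transforms by $t\omega$. By \eqref{eq:integrable}, if $L$ is an $H$-twisted Dirac structure, then its gauge transform is an $(H+d\omega)$-twisted Dirac structure.

All of this holds also in the holomorphic category. A \emph{holomorphic Dirac manifold} $(U,\eta,\cL)$ consists of a complex manifold $U$, a closed holomorphic $3$-form $\eta$, and a holomorphic Lagrangian subbundle $\cL\subseteq\HH(T^{1,0}U)$ whose local holomorphic sections are closed under $[\cdot,\cdot]_\eta$.

\subsection{Pullback along smooth maps}

Let $F\colon A\to A'$ be a map of complex vector bundles over the same base, and let $\Lambda\subseteq\HH(A')$ be a Lagrangian subbundle. We call $F$ \emph{transverse} to $\Lambda$ if $\im F+\pr(\Lambda)=A'$ at every point. In this case
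\[
F^!\Lambda=\{(v,F^*\xi):(Fv,\xi)\in\Lambda\}
\]
is a smooth Lagrangian subbundle of $\HH(A)$. Moreover, if $\psi$ is a pure spinor for $\Lambda$, then $F^*\psi$ vanishes nowhere and is a pure spinor for $F^!\Lambda$ \cite[\S1]{ABM}.

A smooth map $u\colon M\to U$ to a complex manifold has a complex linear differential
\[
F_u\colon T_\C M\to u^*T^{1,0}U,
\]
the $(1,0)$-part of the complexified tangent map. Given a holomorphic Dirac structure $\cL$ on $U$, we say that $u$ is \emph{transverse} if $F_u$ is transverse to $u^*\cL$. We then write $u^!\cL=F_u^!(u^*\cL)$. This condition is weaker than transversality to the leaves as real submanifolds.

\begin{lemma}\label{lem:pullback}
Let $(U,\eta,\cL)$ be a holomorphic Dirac manifold and $u\colon M\to U$ a transverse smooth map. Then $u^!\cL$ is a $u^*\eta$-twisted complex Dirac structure.
\end{lemma}

\begin{proof}
Let $\psi$ be a local holomorphic pure spinor for $\cL$, and write $d\psi-\eta\wedge\psi=a\cdot\psi$ with $a$ a section of $\HH(T^{1,0}U)$. On holomorphic forms $u^*$ agrees with $F_u^*$, so $u^*\psi$ is a pure spinor for $u^!\cL$.

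By transversality, we can add a smooth section of $u^*\cL$ to $a\circ u$ so as to obtain a section of the form $(F_uv,\xi)$, where $v$ is a local complex vector field on $M$. This does not change its action on $\psi$. Therefore
\[
d(u^*\psi)-u^*\eta\wedge u^*\psi=F_u^*\big((F_uv,\xi)\cdot\psi\big)=(v,F_u^*\xi)\cdot u^*\psi ,
\]
which is \eqref{eq:integrable}.
\end{proof}

\section{Generic maps are transverse}\label{sec:generic}

In this section we isolate a class of targets for which the hypothesis of Lemma \ref{lem:pullback} can be achieved by a small perturbation.

\begin{definition}
A holomorphic Dirac manifold $(U,\eta,\cL)$ has \emph{large leaves} if $U$ is a finite disjoint union of locally closed complex submanifolds $Z$, called \emph{strata}, such that $\pr(\cL)|_Z$ is a subbundle of $T^{1,0}Z$ of corank at most one.
\end{definition}

\begin{theorem}\label{thm:generic}
Let $(U,\eta,\cL)$ have large leaves, and let $M$ and $P$ be manifolds with $\dim P<n=\dim M$. For a residual set of maps $u\in C^\infty(M\times P,U)$, in the Whitney topology, all the maps $u(\cdot,t)\colon M\to U$, $t\in P$, are transverse.
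\end{theorem}

\begin{proof}
Put $Y=M\times P$, and let $\Sigma\subseteq J^1(Y,U)$ be the set of jets at which transversality in the $M$-directions fails.

Consider a stratum $Z$ of complex codimension $c$. Over $Z$, the quotient $\nu=T^{1,0}U/\pr(\cL)$ is a complex vector bundle of rank $q\leq c+1$. Real linear maps $T_xM\to T_zU$ correspond bijectively to complex linear maps $T_xM\otimes\C\to T_z^{1,0}U$. So a jet with target $z\in Z$ determines a complex linear map
\[
T_xM\otimes\C\to\nu_z ,
\]
and this assignment is a surjection of real vector bundles over $Y\times Z$. The jet lies in $\Sigma$ exactly when this linear map is not onto.

If $q=0$, this never happens. If $1\leq q\leq n$, the complex $q\times n$ matrices of rank $<q$ form a finite union of submanifolds, given by the rank, of real codimension at least $2(n-q+1)$. Hence the part of $\Sigma$ over $Z$ is a finite union of submanifolds of $J^1(Y,U)$ of real codimension at least
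\[
2c+2(n-q+1)\geq 2n .
\]
If $q>n$, then $c\geq n$, and the set of all jets with target in $Z$ already has codimension at least $2n$.

Since $\dim Y<2n$, Thom's jet transversality theorem \cite{GG} shows that $j^1u$ avoids $\Sigma$ for a residual set of maps $u$.
\end{proof}

\section{The stable class of a pair of Lagrangian subbundles}\label{sec:stable}

This section contains the homotopy theory needed to recognise the class of a pullback. No integrability is involved.

\subsection{Triples}

A \emph{quadratic bundle} is a complex vector bundle $Q$ with a nondegenerate symmetric bilinear form. The Lagrangian complements of a Lagrangian subspace form an affine space. So every Lagrangian subbundle $L\subseteq Q$ has a Lagrangian complement, unique up to homotopy, and $(Q,L)\cong(\HH(L),L)$.

The manifold $\Lag(\C^{2m})$ of Lagrangian subspaces of $\C^{2m}$ is $O(2m)/U(m)$. It has two components, and $L,L'$ lie in the same one if and only if $m-\dim(L\cap L')$ is even.

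A \emph{triple} $(Q,L,L')$ over a manifold $Y$ is a quadratic bundle with two Lagrangian subbundles. It is \emph{trivial} if $L=L'$. Two triples are \emph{homotopic} if they are isomorphic to the two ends of a triple over $Y\times[0,1]$. They are \emph{equivalent} if they become homotopic after adding a trivial triple to each.

\begin{definition}
Let $\cK(Y)$ be the commutative monoid of equivalence classes of triples under orthogonal direct sum. The class of $(Q,L,L')$ is denoted by $\kappa(L,L')$.
\end{definition}

Homotopic maps $Y\to Y'$ induce the same pullback map $\cK(Y')\to\cK(Y)$. For $Y$ connected, the \emph{parity} of $\rank L-\dim(L\cap L')$ defines a homomorphism $\cK(Y)\to\Z/2$. A constant triple has class $0$ if it is even, and class $\varepsilon:=\kappa(\C\oplus0,\,0\oplus\C)$ if it is odd.

\begin{lemma}\label{lem:triples}
Let $Y$ be a connected manifold.
\begin{enumerate}
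\item[(a)] For Lagrangian subbundles $L,L',L''\subseteq Q$ we have $\kappa(L,L')+\kappa(L',L'')=\kappa(L,L'')$. In particular, $\cK(Y)$ is a group.
\item[(b)] Let $k\in\cK(Y)$ be even. For some $N\geq2$, with $W=\C^N$ and $V=W\oplus W^*$, there is a smooth map $\Lambda$ from $Y$ to the component of $W^*$ in $\Lag(V)$ such that $k=\kappa(W^*,\Lambda)$.
\item[(c)] If $L,L'\subseteq Q$ have rank $n$, $\dim Y\leq 2n-2$ and $\kappa(L,L')=0$, then $L$ and $L'$ are homotopic in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The rotations of $Q\oplus Q=Q\otimes\mathbb R^2$ are isometries, and they carry $L'\oplus L''$ to $L''\oplus L'$. Hence
\[
\kappa(L\oplus L',L'\oplus L'')=\kappa(L\oplus L',L''\oplus L')=\kappa(L,L'').
\]

(b) Represent $k$ by $(Q,L,L')$. Choose a bundle $E$ such that $L\oplus E$ is trivial of rank $N\geq2$, and add the trivial triple $(\HH(E),E,E)$. Then $(Q\oplus\HH(E),L\oplus E)$ is isomorphic to the constant pair $(V,W^*)$, and $L'\oplus E$ becomes a map $\Lambda\colon Y\to\Lag(V)$. As $k$ is even, $\Lambda$ takes values in the component of $W^*$.

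(c) For some trivial triple $(Q_1,L_1,L_1)$, the triple $(Q\oplus Q_1,L\oplus L_1,L'\oplus L_1)$ is homotopic to a trivial one. Trivialising the quadratic bundle along $[0,1]$, we see that $L\oplus L_1$ and $L'\oplus L_1$ are homotopic in $Q\oplus Q_1$. After adding a further summand as in (b), we may assume that $(Q_1,L_1)$ is constant, with $L_1$ of rank $r$.

The fibrations
\[
O(2m)/U(m)\to O(2m+2)/U(m+1)\to S^{2m},\qquad m\geq n,
\]
show that the pair $\big(\Lag(\C^{2n+2r}),\Lag(\C^{2n})\big)$ is $(2n-1)$-connected. Our homotopy is a section of the bundle $\Lag(Q\oplus Q_1)$ over $Y\times[0,1]$, and it lies in the subbundle $\Lag(Q)$ over $Y\times\{0,1\}$. The base has dimension at most $2n-1$. So the section can be deformed into $\Lag(Q)$, cell by cell and relative to $Y\times\{0,1\}$, and then smoothed.
\end{proof}

\subsection{Invariance under transverse pullback}

\begin{lemma}\label{lem:invariance}
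If $F\colon A\to A'$ is transverse to $\Lambda\subseteq\HH(A')$, then $\kappa(F^!\Lambda,A)=\kappa(\Lambda,A')$.
\end{lemma}

\begin{proof}
First let $Q$ be any quadratic bundle, $C\subseteq Q$ an isotropic subbundle, and $L\subseteq Q$ a Lagrangian subbundle with $L\cap C=0$. Choose an isotropic subbundle $C'$ dual to $C$. Then $Q=C'\oplus Q_0\oplus C$, where $Q_0=(C\oplus C')^\perp\cong C^\perp/C$. Let $L_0\subseteq Q_0$ be the projection of $L\cap C^\perp$.

Since $L\cap C=0$, the projection $L\to C'$ is onto, and $L\cap C^\perp\to Q_0$ is injective. So $L$ has local frames consisting of vectors
\[
c_i'+q_i+c_i\qquad\text{and}\qquad l_j+\tilde c_j ,
\]
where $(c'_i)$ is a frame of $C'$, $(l_j)$ is a frame of $L_0$, $q_i\in Q_0$ and $c_i,\tilde c_j\in C$. Let $g_t$ be the isometry acting by $t^{-1}$, $1$ and $t$ on $C'$, $Q_0$ and $C$. Then $g_tL$ is spanned by the vectors
\[
c_i'+tq_i+t^2c_i\qquad\text{and}\qquad l_j+t\tilde c_j .
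\]
This family extends smoothly to $t=0$. Thus $L$ is homotopic to $C'\oplus L_0$.

Now take $Q=\HH(A')\oplus\HH(A)$ and $C=\{((0,\xi),(0,-F^*\xi)):\xi\in A'^*\}$. The map
\[
C^\perp\to\HH(A),\qquad ((Fv,\xi),(v,\zeta))\mapsto(v,\zeta+F^*\xi),
\]
identifies $C^\perp/C$ isometrically with $\HH(A)$. The Lagrangian $A'\oplus A$ meets $C$ trivially, and by transversality so does $\Lambda\oplus A$. Their reductions are $A$ and $F^!\Lambda$, respectively. Hence
\[
\kappa(\Lambda,A')=\kappa(\Lambda\oplus A,A'\oplus A)=\kappa(C'\oplus F^!\Lambda,C'\oplus A)=\kappa(F^!\Lambda,A).\qedhere
\]
\end{proof}

\section{Universal Dirac manifolds with large leaves}\label{sec:universal}

The aim of this section is the following result.

\begin{theorem}\label{thm:universal}
Let $Y$ be a connected manifold, $k\in\cK(Y)$, and $h\in H^3(Y;\C)$ a spherical class. There exist a connected holomorphic Dirac manifold $(U,\eta,\cL)$ with large leaves and a smooth map $u\colon Y\to U$ such that
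\[
u^*\kappa(\cL,T^{1,0}U)=k\qquad\text{and}\qquad u^*[\eta]=h .
\]
\end{theorem}

We first define the candidates for $U$, then study their leaves, and finally compute their stable classes.

\subsection{The homogeneous models}

We use the following known construction in the holomorphic category, where it is given by the same formulas as in the smooth one.

\begin{proposition}[\cite{Sv,AX,LM}]\label{prop:action}
Let $D$ be a complex Lie group whose Lie algebra $\lie d$ carries an invariant nondegenerate symmetric form. Let $S\subseteq D$ be a closed complex subgroup with Lagrangian Lie algebra $\lie s$. Then $(D/S)\times\lie d$ is an exact Courant algebroid. Its anchor is the infinitesimal action, with kernel $\Ad_d\lie s$ at $dS$, and its bracket extends that of $\lie d$ on constant sections. For every Lagrangian subalgebra $\lie l\subseteq\lie d$, the subbundle $(D/S)\times\lie l$ is a Dirac structure.
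\end{proposition}

Exactness means that the Courant algebroid is locally isomorphic to $\HH(T^{1,0})$ with a twisted bracket, and that two such isomorphisms differ by a holomorphic gauge transformation.

The basic example is $D=G\times G$, where the second factor carries the negative of the form on the first, and $S$ is the diagonal. Then $D/S=G$, and there is a global such isomorphism, for which the twist is the Cartan $3$-form of $G$ \cite[\S3]{ABM}. This $3$-form depends linearly on the bilinear form. For $G=SL(2,\C)$ with the trace form we denote it by $\chi$. Its restriction to $SU(2)=S^3$ has nonzero cohomology class.

Fix $N\geq2$ and nonzero complex numbers $\lambda_1,\dots,\lambda_s$, where $s\geq0$. Let
\[
W=\C^N,\qquad V=W\oplus W^*,\qquad V'=V\oplus\C ,
\]
where the last summand is a nondegenerate line orthogonal to $V$. We define groups $K_i\subseteq\Pi_i\subseteq D_i$, for $0\leq i\leq s$.
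\begin{itemize}
\item $D_0=SO(V')\times SO(V)$, with the form $\tr\oplus(-\tr)$. The parabolic subgroup $\Pi_0$ is the product of the stabiliser of $W$ in $SO(V')$ and the stabiliser of $W^*$ in $SO(V)$. The subgroup $K_0$ is $GL(W)$, embedded diagonally.
\item For $i\geq1$, $D_i=\Pi_i=SL(2,\C)\times SL(2,\C)$, with the form $\lambda_i(\tr\oplus(-\tr))$. The subgroup $K_i$ is the diagonal.
\end{itemize}
In each case the Levi quotient of $\Pi_i$ is $K_i\times K_i$. Let $S_i\subseteq\Pi_i$ be the preimage of the diagonal, so that $S_i=K_i$ for $i\geq1$. We write $D,\Pi,S,K$ for the products over all $i$.

To describe the Lie algebra of $S_0$, put $\lie g=\lie{so}(V)$. There is an orthogonal decomposition of $SO(V)$-modules
\[
\lie{so}(V')=\lie g\oplus V ,
\]
which we normalise so that the trace form restricts to the given form on $V$. The element of $\lie g$ acting by $1$ on $W$ and by $-1$ on $W^*$ defines a grading $\lie g=\lie g_{-2}\oplus\lie g_0\oplus\lie g_2$, with $\lie g_0=\lie{gl}(W)$. Then
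\[
\lie s_0=\{(a+x+w,\ a+y): a\in\lie g_0,\ x\in\lie g_2,\ y\in\lie g_{-2},\ w\in W\}.
\]
This subalgebra is isotropic, of dimension $\dim\lie g+N=\frac12\dim\lie d_0$. Hence $\lie s$ is Lagrangian, and Proposition \ref{prop:action} applies.

Next, choose a Borel subgroup $B\subseteq D$ with Lie algebra $\lie b=\lie t\oplus\lie n$, where $\lie t$ is a Cartan subalgebra and $\lie n=\lie b^\perp$ is the nilradical. The form is nondegenerate on $\lie t$, which has even dimension $2N+2s$. Every $\gamma\in\Lag(\lie t)$ therefore gives a Lagrangian subalgebra
\[
\lie l_\gamma=\gamma\oplus\lie n\subseteq\lie d .
\]

To obtain a globally defined twist, we pass to
\[
U:=D/K=(D_0/K_0)\times SL(2,\C)^s,\qquad p\colon U\to D/S .
\]
The Courant algebroid over $D_0/S_0$ is glued from local models by a \v Cech cocycle of holomorphic $2$-forms. As $K_0$ is reductive, $D_0/K_0$ is affine. By Cartan's Theorem B, the pullback of the cocycle to $D_0/K_0$ is a coboundary. So, after local gauge transformations, the pullbacks of $(D/S)\times\lie l_\gamma$ along the submersion $p$ glue to a holomorphic Dirac structure $\cL_\gamma\subseteq\HH(T^{1,0}U)$. Its twist has the form
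\begin{equation}\label{eq:twist}
\eta=\eta_0+\sum_{i=1}^s\lambda_i\chi_i ,
\end{equation}
where $\eta_0$ is a closed holomorphic $3$-form on $D_0/K_0$, and $\chi_i$ is $\chi$ on the $i$-th copy of $SL(2,\C)$.

\subsection{The leaves}

\begin{lemma}\label{lem:large}
Each component of $\Lag(\lie t)$ contains a point $\gamma$ such that $(U,\eta,\cL_\gamma)$ has large leaves.
\end{lemma}

\begin{proof}
We first check that $B$ has finitely many orbits on $D/S$. By the Bruhat decomposition, it has finitely many orbits on $D/\Pi$. The fibre of $D/S\to D/\Pi$ over $d\Pi$ is $\Pi/S=(K\times K)/K$, and the stabiliser of $d\Pi$ in $B$ acts on it through $d^{-1}Bd\cap\Pi$. The image of this group in the Levi quotient $K\times K$ is a Borel subgroup. By the Bruhat decomposition of $K$, it has finitely many orbits on the fibre.

For $z\in D/S$, let $\lie s_z\subseteq\lie d$ be the stabiliser algebra, and let $\gamma_z$ be the image of $\lie b\cap\lie s_z$ in $\lie b/\lie n=\lie t$. This is the reduction of the Lagrangian $\lie s_z$ by the coisotropic subspace $\lie b$, so it is Lagrangian in $\lie t$. Since $B$ acts trivially on $\lie b/\lie n$, the subspace $\gamma_z$ depends only on the $B$-orbit of $z$. Thus only finitely many subspaces $\gamma_z$ occur.

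The tangent space to the $B$-orbit at $z$ is $\lie b/(\lie b\cap\lie s_z)$. The image of $\lie l_\gamma$ in it has codimension
\[
\dim\lie t/(\gamma+\gamma_z)=\dim(\gamma\cap\gamma_z).
\]
On either component of $\Lag(\lie t)$, the condition $\dim(\gamma\cap\gamma_z)\leq1$ defines a nonempty Zariski open set. The components are irreducible, so each contains a point $\gamma$ satisfying all these conditions. For such a $\gamma$, take as strata the preimages under $p$ of the $B$-orbits. Since $\pr(\cL_\gamma)$ is the preimage under $Tp$ of the image of $\lie l_\gamma$, it has constant corank at most one in each stratum.
\end{proof}

\subsection{The stable class}

We fix a $K$-invariant Lagrangian complement $\lie m=\bigoplus_i\lie m_i$ of $\lie s$. For $i\geq1$, let $\lie m_i$ be the antidiagonal, and let
\[
\lie m_0=\{(a+y+w,\ -a+x): a\in\lie g_0,\ x\in\lie g_2,\ y\in\lie g_{-2},\ w\in W^*\}.
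\]
By invariance, $dK_i\mapsto\Ad_d\lie m_i$ defines a Lagrangian subbundle $\cM_i\subseteq(D_i/K_i)\times\lie d_i$. Let $\cM=\bigoplus_i\cM_i\subseteq U\times\lie d$.

\begin{lemma}\label{lem:class}
In $\cK(U)$ we have $\kappa(\cL_\gamma,T^{1,0}U)=\kappa(\lie l_\gamma,\cM)$.
\end{lemma}

\begin{proof}
Choose a smooth Lagrangian complement $\cM'$ to the kernel of the anchor of $(D/S)\times\lie d$. It identifies this quadratic bundle with $\HH(T^{1,0}(D/S))$, in such a way that $\cM'$ corresponds to the tangent bundle. Under this identification, $p^!\lie l_\gamma$ differs from $\cL_\gamma$ by a smooth gauge transformation, so the two are homotopic. Lemma \ref{lem:invariance} gives
\[
\kappa(\cL_\gamma,T^{1,0}U)=\kappa(\lie l_\gamma,p^*\cM').
\]
Finally, $p^*\cM'$ and $\cM$ are Lagrangian complements of the same subbundle, hence homotopic.
\end{proof}

The next lemma is the reason for our choice of $D_0$. Let $X=SO(V)/GL(W)$, and let $j\colon X\to D_0/K_0$ be induced by the diagonal embedding of $SO(V)$. As a quadratic $SO(V)$-module,
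\[
\lie d_0=(\lie g\oplus\overline{\lie g})\oplus V ,
\]
where the bar reverses the sign of the form. Denote by $\Delta^-\subseteq\lie g\oplus\overline{\lie g}$ the antidiagonal, and consider the tautological map
\[
\tau\colon X\to\Lag(V),\qquad g\,GL(W)\mapsto gW^* .
\]

\begin{lemma}\label{lem:tautological}
The Lagrangian subbundles $j^*\cM_0$ and $\Delta^-\oplus\tau$ of $X\times\lie d_0$ are homotopic.
\end{lemma}

\begin{proof}
For $t\in[0,1]$, let $\lie r_t\subseteq\lie g\oplus\overline{\lie g}$ be the span of the vectors
\[
(a,-a),\qquad(y,-ty),\qquad(-tx,x),\qquad\text{with } a\in\lie g_0,\ y\in\lie g_{-2},\ x\in\lie g_2 .
\]
This subspace has dimension $\dim\lie g$ and is $GL(W)$-invariant. It is isotropic, because elements of $\lie g$ pair trivially unless their degrees add up to zero, and
\[
\langle(a,-a),(a',-a')\rangle=0,\qquad
\langle(y,-ty),(-tx,x)\rangle=-t\tr(yx)+t\tr(yx)=0 .
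\]
Hence $g\,GL(W)\mapsto\Ad_g\lie r_t\oplus gW^*$ is a well-defined homotopy of Lagrangian subbundles. At $t=0$ it equals $j^*\cM_0$, since $\lie m_0=\lie r_0\oplus W^*$. At $t=1$ it equals $\Delta^-\oplus\tau$, since $\lie r_1=\Delta^-$ is invariant under all of $SO(V)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:universal}}

Since $h$ is spherical, there are smooth maps $f_i\colon Y\to SL(2,\C)$ and nonzero numbers $\lambda_i$, for $1\leq i\leq s$, such that $h=\sum_i\lambda_if_i^*[\chi]$. These data fix the factors $D_i$ with $i\geq1$, and the class
\[
k'=\sum_{i=1}^s\kappa(\lie m_i,f_i^*\cM_i)\in\cK(Y).
\]
Choose $e\in\{0,\varepsilon\}$ such that $k-k'-e$ is even. By Lemma \ref{lem:triples}(b), there are $N\geq2$ and a map $\Lambda$ into the component of $W^*$ in $\Lag(V)$ with
\[
k-k'-e=\kappa(W^*,\Lambda).
\]
This fixes the factor $D_0$, and hence $U$.

The map $\tau$ is a fibre bundle over the component of $W^*$. Its fibre over a Lagrangian is the affine space of Lagrangian complements. So there is a smooth map $\widetilde\Lambda\colon Y\to X$ with $\tau\circ\widetilde\Lambda=\Lambda$. Define
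\[
u=(j\circ\widetilde\Lambda,f_1,\dots,f_s)\colon Y\to U .
\]
The space $X$ is homotopy equivalent to the flag manifold $SO(2N)/U(N)$, so $H^3(X;\C)=0$. Thus $\eta_0$ contributes nothing to $u^*[\eta]$, and \eqref{eq:twist} gives $u^*[\eta]=h$.

It remains to choose $\gamma$. Consider the Lagrangian subspace
\[
\lie l_*=\Delta^-\oplus W^*\oplus\lie m_1\oplus\dots\oplus\lie m_s\subseteq\lie d .
\]
Since $\lie l_\gamma\cap\lie l_{\gamma'}=(\gamma\cap\gamma')\oplus\lie n$, the map $\gamma\mapsto\lie l_\gamma$ sends the two components of $\Lag(\lie t)$ into different components of $\Lag(\lie d)$. By Lemma \ref{lem:large}, we can therefore choose $\gamma$ such that $\cL=\cL_\gamma$ has large leaves and $\kappa(\lie l_\gamma,\lie l_*)=e$. Lemmas \ref{lem:class}, \ref{lem:triples}(a) and \ref{lem:tautological} now give
\[
u^*\kappa(\cL,T^{1,0}U)=\kappa(\lie l_\gamma,\lie l_*)+\kappa(\lie l_*,u^*\cM)=e+\kappa(W^*,\Lambda)+k'=k .
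\]
This completes the proof.\qed

\section{Proof of the Main Theorem}\label{sec:proof}

If $n\leq1$, the only Lagrangian subbundles over a component of $M$ are $T_\C M$ and $T^*_\C M$, and both are integrable. For $n\geq2$, statement (1) is the case of (2) in which $P$ is a point. So we prove (2), and we may assume that $M$ and $P$ are connected.

Let $Y=M\times P$, and let $A$ be the pullback of $T_\C M$ to $Y$. A smooth family of almost Dirac structures is a Lagrangian subbundle $L_0\subseteq\HH(A)$. We regard $H$ as a form on $Y$.

The class $[H]$ is spherical. This is clear if $H$ is exact. If $M$ is closed, it follows from Serre's theorem \cite{Se} that, on a finite complex, every integral cohomology class of odd degree has a nonzero multiple which is pulled back from the sphere of that dimension.

By Theorem \ref{thm:universal}, there are a holomorphic Dirac manifold $(U,\eta,\cL)$ with large leaves and a map $u\colon Y\to U$ with
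\[
u^*\kappa(\cL,T^{1,0}U)=\kappa(L_0,A),\qquad u^*[\eta]=[H].
\]
Both equations depend only on the homotopy class of $u$. By Theorem \ref{thm:generic}, we may therefore assume that every map $u(\cdot,t)$ is transverse.

Let $F\colon A\to u^*T^{1,0}U$ be the restriction of $F_u$, and put $L_1=F^!(u^*\cL)\subseteq\HH(A)$. By Lemma \ref{lem:pullback}, the restriction of $L_1$ to each $M\times\{t\}$ is a complex Dirac structure, twisted by the restriction of $u^*\eta$. By Lemma \ref{lem:invariance}, we have $\kappa(L_1,A)=\kappa(L_0,A)$, that is, $\kappa(L_1,L_0)=0$. As $\dim Y\leq2n-2$, Lemma \ref{lem:triples}(c) shows that $L_1$ is homotopic to $L_0$.

Finally, write $H-u^*\eta=d\omega$ with $\omega\in\Omega^2(Y;\C)$. The gauge transform of $L_1$ by the restriction of $\omega$ to $A$ is a smooth family of $H$-twisted complex Dirac structures, and it is homotopic to $L_0$.\qed

\medskip
The choices in the proof leave enough freedom for the refinement announced in the Introduction.

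\begin{corollary}\label{cor:generic}
If $n=2m>0$, the Dirac structure $L$ in part \textup{(1)} of the Main Theorem can be chosen such that $L\cap\overline L=0$ on an open dense subset of $M$. For $H$ real, it is a twisted generalised complex structure on this subset.
\end{corollary}

\begin{proof}
Fix a countable dense set of points $x_j\in M$. The manifold $U$ constructed above has an open dense stratum, the preimage of the open $B$-orbit. On this stratum $\pr(\cL)$ has corank $q\in\{0,1\}$.

We require that $u(x_j)$ lie in this stratum. If $q=1$, we also require that a nonzero covector annihilating $\pr(\cL)$ at $u(x_j)$ pull back to a covector $\theta_j$ with $\theta_j\wedge\overline\theta_j\neq0$. For each $j$ this is an open and dense condition on $u$. By Baire's theorem, all these conditions can be imposed together with transversality.

Put $\theta_j=1$ if $q=0$. A pure spinor for $L$ at $x_j$ then has the form $e^{\omega_j}\wedge\theta_j$. By \cite{Gu}, we have $L\cap\overline L=0$ at $x_j$ if and only if
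\[
(\operatorname{Im}\omega_j)^{m-q}\wedge\theta_j\wedge\overline\theta_j\neq0 .
\]
The gauge transformation by $i\,d\alpha$, with $\alpha$ a real $1$-form, preserves the twist and the homotopy class, and it adds $d\alpha$ to $\operatorname{Im}\omega_j$. The left-hand side becomes a nonzero polynomial in $(d\alpha)_{x_j}$, so the inequality holds for an open dense set of forms $\alpha$. A second application of Baire's theorem gives a form $\alpha$ for which it holds at every $x_j$. Since $L\cap\overline L=0$ is an open condition on $M$, the corollary follows.
\end{proof}

\end{document}
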